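\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathrm{Spin}(7)}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Generic regularity of energy-minimising $\Sp$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

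\begin{document}
\maketitle

\begin{abstract}
We prove that, for a $C^\infty$-generic metric on a compact spin $8$-manifold, every $\Sp$-structure which locally minimises the torsion energy in its isometric class has a totally disconnected singular set. This is sharp in topological dimension: every compact manifold with a $\Sp$-structure carries an open set of metrics whose minimisers are all singular, and for which every harmonic flow of nearly minimal energy blows up in finite time. The method works in all dimensions $n\geq 8$. It shows that minimising sections of $S^k$-bundles, $k\geq7$, generically have singular sets of topological dimension at most $n-8$, which for $k=7$ is the dimension forced by the Euler class. The proof uses neither a maximum principle nor a classification of tangent maps.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the singularities of the $\Sp$-structures of least torsion compatible with a given Riemannian metric. Dwivedi, Loubeau and S\'a Earp \cite{DLS} asked whether an isometric class of $\Sp$-structures on a compact $8$-manifold has a best element. To look for one, they introduced the \emph{harmonic flow}, the negative gradient flow of
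\[
E(\Phi)=\frac12\int_M|T_\Phi|^2\vol_g
\]
within the class. Their work belongs to the general theory of harmonic $H$-structures \cite{LS}, which also includes the isometric flow of $\mathrm G_2$-structures \cite{Gri,DGK}. The flow converges when the initial entropy is small \cite{DLS}, and it can blow up in finite time \cite{FLMS,FL}.

The direct method always provides a minimiser of $E$ among $W^{1,2}$ structures, so the question becomes one of regularity. Locally a $\Sp$-structure is a unit spinor, and its blow-ups are minimising harmonic maps $\R^8\to S^7$. By the theory of Schoen--Uhlenbeck \cite{SU} and the optimal regularity theorem of X.~Li \cite{Li1}, the singular set of a minimiser has Hausdorff dimension at most one. Singular curves do occur, since
\[
\R^7\times\R\longrightarrow S^7,\qquad (x,y)\longmapsto (x/|x|,0),
\]
is minimising \cite{JK}. Topology, on the other hand, can only force singular \emph{points}, because $S^7$ is $6$-connected. One therefore expects the curves to disappear when the metric is perturbed.

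The closest earlier result is also due to X.~Li \cite{Li2}. He proves that stable stationary harmonic maps from a $7$-dimensional domain to $S^k$, $k\geq7$, are smooth for generic boundary data. In that dimension the singularities are isolated, and the proof is a Fredholm argument in the spirit of \cite{LiW}. For minimising hypersurfaces, generic regularity goes back to \cite{HS} and has been extended to non-isolated singularities \cite{CMS}, by arguments that rely on the maximum principle. We know of no corresponding result for non-isolated singularities of harmonic maps. Our main theorem is the following.

\begin{thmx}\label{A}
Let $M$ be a compact oriented spin $8$-manifold. There is a residual set of smooth metrics $g$ with the following property. Every locally minimising $\Sp$-structure inducing $g$, defined on any open subset of $M$, has a totally disconnected singular set.
\end{thmx}

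One set of metrics thus serves for all domains, all boundary values and all minimisers. The proof is carried out for sphere bundles in every dimension. It covers unit vector fields, which are the $H$-structures with $H=\mathrm{O}(n-1)$. Here and below $\dim$ denotes topological dimension.

\begin{thmx}\label{B}
Let $M$ be a compact manifold of dimension $n\geq8$.
\begin{enumerate}[(i)]
\item For a residual set of smooth metrics, every locally minimising unit vector field $u$ on an open subset of $M$ satisfies $\dim\Sing u\leq n-8$.
\item Fix a metric on $M$ and a Euclidean vector bundle of rank $k+1\geq8$. For a residual set of smooth metric connections, every locally minimising unit section $u$ on an open subset of $M$ satisfies $\dim\Sing u\leq n-8$. If $k=7$, if $M$ and the bundle are oriented, and if the Euler class is non-zero, then equality holds whenever $u$ is defined on all of $M$.
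\end{enumerate}
\end{thmx}

The remaining singularities in Theorem~\ref{A} cannot be perturbed away, even when topology does not require them. The harmonic flow detects them.

\begin{thmx}\label{C}
Let $M$ be a compact connected $8$-manifold which admits a $\Sp$-structure, with the induced orientation. There is a non-empty open set of metrics $g$ for which the following hold.
\begin{enumerate}[(i)]
\item Every minimiser of $E$ among $W^{1,2}$ structures inducing $g$ is singular.
\item The infimum of $E$ among smooth structures inducing $g$ equals this minimum, and so is not attained. The maximal existence times of the harmonic flows starting along any smooth minimising sequence tend to zero.
\end{enumerate}
\end{thmx}

Part (i) is an analogue of the Hardt--Lin example \cite{HL}. Together, Theorems~\ref{A} and~\ref{C} show that zero is the optimal generic bound for the topological dimension of the singular set. We do not prove that this set is generically finite, or of length zero; see Remark~\ref{rem:open}.

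The proof of Theorems~\ref{A} and~\ref{B} has three steps. In \S\ref{sec:jacobi} we show that every top-dimensional singularity model has a Jacobi field which grows towards the axis faster than the translations do, and that a local change of the metric, or of the connection, excites it. In \S\ref{sec:structure} we show that a singular set of dimension $n-7$ contains an \emph{edge}: a Lipschitz graph along which the section stays close to one fixed model at all scales. Here we adapt Simon's idea of applying the {\L}ojasiewicz inequality on slices \cite{Si2}. In \S\ref{sec:generic} we show that edges are overdetermined. At resolution $1/N$, an edge imposes about $N^{n-7}$ conditions on the metric, while the solutions have only $o(N)$ relevant degrees of freedom. This count is in the spirit of metric entropy \cite{KT} and of Lewy's category argument \cite{Lew}. Infinite-dimensional obstructions along singular curves also appear in G.~Chen's work on $\mathrm G_2$-metrics \cite{Che}. Theorem~\ref{C} is proved in \S\ref{sec:flow}.

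\bigskip
\noindent\textbf{Notation and Conventions.}
Throughout, $k\geq7$ and $d=n-7\geq1$. Points of $\R^n=\R^7\times\R^d$ are written $p=(x,y)$, with $r=|x|$ and $\omega=x/r$. The \emph{standard axis} is $\{0\}\times\R^d$. The Euclidean metric is $g_0$, and $\partial$ denotes the ordinary derivative. Positive constants $C,c$ may change from line to line. Compact manifolds have no boundary, and spaces of metrics and connections carry the $C^\infty$ topology.

\section{Preliminaries on minimising sections}\label{sec:prelim}

\subsection{The local equation}

On an oriented spin Riemannian $8$-manifold, the compatible $\Sp$-structures are the sections of $\mathbb P(S^+)$, where $S^+$ is the real positive spinor bundle, of rank $8$ \cite[\S3.3]{DLS}. If $\Phi=[\psi]$ with $|\psi|=1$, then $|T_\Phi|^2$ is a universal positive multiple of $|\nabla\psi|^2$. On a ball, a $W^{1,2}$ section of $\mathbb P(S^+)$ lifts to a $W^{1,2}$ unit spinor, uniquely up to sign \cite{BC}. Theorems~\ref{A} and~\ref{B} are therefore statements about unit sections $u$ of a Euclidean bundle, with energy $\int|\nabla u|^2$.

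We call $u$ \emph{locally minimising} if each point has a neighbourhood on which $u$ minimises energy among $W^{1,2}$ unit sections with the same boundary values. The set $\Sing u$ is the complement of the largest open set on which $u$ is smooth.

In a chart and an orthonormal trivialisation, $u$ takes values in $S^k$ and $\nabla=\partial+A$. We call $b=(g,A)$ the \emph{background}, and write $b_0=(g_0,0)$. The Euler--Lagrange equation is
\[
\cE(b,u):=\nabla^*\nabla u-|\nabla u|^2u=0 .
\]
It is preserved by the \emph{rescaling at $(z,\rho)$}, which replaces $u$, $g$ and $A_i$ by $u(z+\rho\,\cdot)$, $g(z+\rho\,\cdot)$ and $\rho A_i(z+\rho\,\cdot)$.

The word \emph{parameter} will mean the connection in Theorem~\ref{B}(ii), and the metric in the other two cases. In those two cases we trivialise by the frame $g^{-1/2}\partial_i$, so that $A$ is determined by $g$ and $\partial g$. Its variation at $g_0$ in the direction $h$ is
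\begin{equation}\label{eq:Adot}
\dot A_i=\frac12\sum_{j,l}\partial_jh_{il}\,E_{jl}.
\end{equation}
Here $E_{jl}=-E_{lj}$ is the action of the standard generator of $\mathfrak{so}(n)$. On spinors, $E_{jl}=\frac12e_je_l$ for $j\neq l$.

\subsection{Blow-ups and cylinders}

We use the following standard facts \cite{SU,Luc,Si3}. The first two references allow for lower order terms such as $A$.

\begin{enumerate}[(M1)]
\item On compact subsets of the domain, for a suitable $C$ and small $\rho$, the function
\[
\Theta(z,\rho)=e^{C\rho}\rho^{2-n}\int_{B^g_\rho(z)}|\nabla u|^2+C\rho
\]
is continuous in $z$ and non-decreasing in $\rho$. Its limit $\Theta(z)$ as $\rho\to0$ is upper semicontinuous, and is bounded below on $\Sing u$ by a positive constant.
\item Suppose $b_i\to b_0$ smoothly, and the $u_i$ are minimisers with locally bounded energy. Then a subsequence converges strongly in $W^{1,2}_{\rm loc}$ to a minimising harmonic map, and smoothly on its regular set.
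\item A minimising map on $\R^n$ whose scaled energy about a point is independent of the radius is $0$-homogeneous about that point. If it is homogeneous about $0$ and $z$, then it is invariant under translation along $z$.
\end{enumerate}

We also use the theorem of X.~Li \cite{Li1}: \emph{for $k\geq7$, the singular set of a stable stationary harmonic map into $S^k$ has Hausdorff codimension at least $7$.} It follows that the subspace of translations preserving a non-constant homogeneous minimiser $\R^n\to S^k$ has dimension at most $d$. In the case of equality we call the map a \emph{cylinder}, and the subspace its \emph{axis}. After a rotation, a cylinder has the form
\[
u_\varphi(x,y)=\varphi(\omega),
\]
where the \emph{link} $\varphi:S^6\to S^k$ is smooth, harmonic and non-constant, and $\varphi(x/|x|)$ is minimising on $\R^7$.

Let $\cC$ be the set of these links. Their energies are bounded, by \eqref{eq:hardy} and \eqref{eq:trace} below with $f=1$. Hence $\cC$ is compact in $C^\infty$, by (M1), (M2) and Li's theorem. No cylinder is invariant in a direction normal to its axis, so compactness gives
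\begin{equation}\label{eq:nondeg}
\sup_{S^6\times\{0\}}|\partial_vu_\varphi|\geq c|v|,\qquad v\in\R^7\times\{0\},\quad\varphi\in\cC.
\end{equation}
We fix $C_0$ such that $r^j|\partial^ju_\varphi|\leq C_0/2$ for $j=1,2,3$ and all $\varphi\in\cC$.

\begin{definition}[edge]\label{def:edge}
An \emph{$\varepsilon$-edge modelled on $\varphi\in\cC$} is a triple $(b,u,\gamma)$ with the following properties.
\begin{enumerate}[(i)]
\item $b$ is a smooth background on $B_1\subset\R^n$, with $\|b-b_0\|_{C^3}\leq\varepsilon$.
\item $\gamma:\R^d\to\R^7$ is $\varepsilon$-Lipschitz, and $|\gamma(0)|\leq\varepsilon$.
\item Away from the graph of $\gamma$, the map $u:B_1\to S^k$ is smooth and solves $\cE(b,u)=0$. With $\varrho(x,y)=|x-\gamma(y)|$, it satisfies
\[
|u(x,y)-u_\varphi(x-\gamma(y),y)|\leq\varepsilon,\qquad \varrho^j|\partial^ju|\leq C_0\quad(j=1,2,3).
\]
\end{enumerate}
\end{definition}

Fix a finite atlas of $M$, together with trivialisations in the case of Theorem~\ref{B}(ii). A \emph{rational chart} is a chart of this atlas composed with a rational affine map, defined on $B_2$, together with a rational constant by which the metric is rescaled. There are countably many rational charts.

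\section{Jacobi fields on cylinders}\label{sec:jacobi}

Fix $\varphi\in\cC$. Let $J$ be its Jacobi operator, with eigenvalues $\mu_1\leq\mu_2\leq\cdots$ and orthonormal eigenfields $v_j$. The linearisation of $\cE(b_0,\cdot)$ at $u_\varphi$, acting on fields tangent to $S^k$, is
\[
\cJ=-\partial_r^2-\frac6r\partial_r-\Delta_y+\frac{J}{r^2}.
\]
A \emph{Jacobi field} is a solution of $\cJ W=0$ on $\{r>0\}$. Stability of the cone and the sharpness of Hardy's inequality give
\begin{equation}\label{eq:hardy}
\mu_1\geq-\tfrac{25}4 .
\end{equation}
Put $\nu_j=(\frac{25}4+\mu_j)^{1/2}$ and $\alpha_j=-\frac52+\nu_j$. Then $r^{\alpha_j}v_j$ is a Jacobi field. Translations normal to the axis correspond to $\mu=-4$ and $\alpha=-1$.

\subsection{An unstable mode}

The next computation is the classical one for sphere targets \cite{Oka,LinW}. Compare also the index bounds in \cite{Li1}.

\begin{lemma}\label{lem:mode}
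We have $\mu_1\leq-6(k-2)/k<-4$, and hence $\alpha_1<-1$.
\end{lemma}

\begin{proof}
Let $a$ range over an orthonormal basis of $\R^{k+1}$, and let $a^\top$ be its projection to $T_\varphi S^k$. For a Lipschitz function $f$ we have $\sum_a|fa^\top|^2=kf^2$, and the index form $I$ of $\varphi$ satisfies
\begin{equation}\label{eq:trace}
\sum_aI(fa^\top)=\int_{S^6}k|\nabla f|^2-(k-2)|d\varphi|^2f^2 .
\end{equation}
Take $f=|d\varphi|$. The refined Kato inequality and the Bochner formula give
\[
\frac65\int|\nabla f|^2\leq\int|\nabla d\varphi|^2=\int f^4-|\varphi^*g_{S^k}|^2-5f^2\leq\frac56\int f^2(f^2-6).
\]
In particular $Z=\int f^2(f^2-6)$ is non-negative, and \eqref{eq:trace} is at most
\[
\Big(\frac{25k}{36}-(k-2)\Big)Z-6(k-2)\int f^2 .
\]
The coefficient of $Z$ is negative for $k\geq7$.
\end{proof}

From now on we fix a number $\beta=\beta(\varphi)$ such that
\begin{equation}\label{eq:beta}
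1<\beta<-\alpha_1,\qquad -\beta\notin\{\alpha_j\}.
\end{equation}

\subsection{A Liouville theorem and an obstruction}

Let $I_\nu$ and $K_\nu$ be the modified Bessel functions. For $\xi\in\R^d\setminus\{0\}$ we have the complex Jacobi field
\[
G_\xi=e^{i\xi\cdot y}\,r^{-5/2}K_{\nu_1}(|\xi|r)\,v_1(\omega).
\]

\begin{lemma}\label{lem:liouville}
\begin{enumerate}[(i)]
\item Let $W$ be a Jacobi field with $|W|\leq Cr^{-s}(1+|p|)^\sigma$, where $s<\frac52$ and $0\leq\sigma<1$. Then $W$ is a linear combination of the fields $r^{\alpha_j}v_j$ with $-s\leq\alpha_j\leq\sigma-s$.
\item Suppose $\cJ W$ is smooth and compactly supported in $\{r>0\}$, and $|W|\leq Cr^{-\beta}$. Then $\int\langle\cJ W,G_\xi\rangle=0$ for all $\xi\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, interior estimates show that $r|\partial W|$ satisfies the same bound as $|W|$. Let $\chi\in C^\infty_c(\R^d\setminus\{0\})$.

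(i) Fix $j$ and $r_0>0$, and set
\[
Z=r^{-5/2}v_j\int\chi(\xi)e^{i\xi\cdot y}\,I_{\nu_j}\big(|\xi|\min(r,r_0)\big)\,K_{\nu_j}\big(|\xi|\max(r,r_0)\big)\,d\xi .
\]
This field is continuous and solves $\cJ Z=0$ for $r\neq r_0$. By the Wronskian identity, the jump of $\partial_rZ$ at $r_0$ is a non-zero constant times $\check\chi(y)v_j$, where $\check\chi$ is the inverse Fourier transform. Moreover, $Z$ and $r\partial Z$ decrease rapidly in $y$ and as $r\to\infty$, and they are $O(r^{\alpha_j})$ as $r\to0$.

Apply Green's identity to $W$ and $Z$. The boundary term on a tube of small radius $r$ is $O(r^{5+\alpha_j-s})$, which tends to zero. Hence $W_j(r_0,y)=\int_{S^6}\langle W(r_0\omega,y),v_j\rangle$ is orthogonal to every $\check\chi$. Its Fourier transform is supported at the origin, so it is a polynomial in $y$. Since $\sigma<1$, it is independent of $y$. Thus $W_j$ solves an Euler equation in $r$ with exponents $-\frac52\pm\nu_j$. The growth bound leaves only the stated terms.

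(ii) Apply Green's identity with $Z=\int\chi(\xi)G_\xi\,d\xi$. Now $Z$ and $r\partial Z$ are $O(r^{-5-\alpha_1}|\log r|)$ as $r\to0$. The boundary term is $O(r^{-\alpha_1-\beta}|\log r|)$, which tends to zero by \eqref{eq:beta}. The claim follows because $\chi$ is arbitrary.
\end{proof}

\subsection{Variation of the parameter}

Let $\cP h$ be the derivative of $\cE(\cdot,u_\varphi)$ at $b_0$ when the parameter varies in the direction $h$.

\begin{lemma}\label{lem:force}
There is a smooth variation $h$ of the parameter, compactly supported in $\{r>0\}$, such that the equation $\cJ W+\cP h=0$ has no solution with $\sup r^\beta|W|<\infty$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:liouville}(ii) gives $\cP^*G_\xi=0$ for all unit vectors $\xi$, where $\cP^*$ is the formal adjoint. We examine this identity as $r\to\infty$. The top order coefficients of $\cP$ are $0$-homogeneous. The others contain derivatives of $u_\varphi$, and so are $O(1/r)$. On the scalar factor of $G_\xi$, differentiation acts to leading order as multiplication by
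\[
\zeta=(-\omega,i\xi)\in\mathbb C^n .
\]
Hence the principal symbol of $\cP^*$, evaluated at $\zeta$, annihilates $v_1(\omega)$ for every $\omega$.

If the parameter is the connection, the top order part of $\cP h$ is $-\sum_i(\partial_ih_i)u_\varphi$. We obtain $\zeta\otimes(\varphi\wedge v_1)=0$. This is impossible, because $v_1\perp\varphi$ and $v_1\not\equiv0$.

If the parameter is the metric, \eqref{eq:Adot} shows that the top order part is $-\frac12\sum\partial_i\partial_jh_{il}E_{jl}u_\varphi$. Let $B$ be the real $2$-form $B_{jl}=\langle E_{jl}\varphi,v_1\rangle$. The symmetric product of $\zeta$ and $\zeta\lrcorner B$ vanishes, so $\zeta\lrcorner B=0$. Taking real and imaginary parts,
\[
\omega\lrcorner B=0,\qquad \xi\lrcorner B=0\quad\text{for all }\xi\in\R^d.
\]

For $\Sp$-structures, take $\xi=e_8$. Then $e_8v_1$ is orthogonal to $e_l\varphi$ for $l\neq8$, and also for $l=8$ since $v_1\perp\varphi$. The spinors $e_l\varphi$ form an orthonormal basis of $S^-$. So $v_1\equiv0$, a contradiction.

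For unit vector fields, $B=\pm\varphi\wedge v_1$. On the open set $\{v_1\neq0\}$, the vector $\varphi(\omega)$ is then orthogonal to $\omega$ and to $\R^d$. By analyticity this holds on all of $S^6$. Thus $\varphi$ is a unit tangent vector field on $S^6$, which is impossible.
\end{proof}

\section{Singular sets of top dimension}\label{sec:structure}

The aim of this section is the following result, which holds for every smooth background.

\begin{proposition}\label{prop:edge}
Let $u$ be locally minimising, with $\dim\Sing u\geq d$. Then there is $\varphi\in\cC$ such that, for every $\varepsilon>0$, the section $u$ defines an $\varepsilon$-edge modelled on $\varphi$ in some rational chart.
\end{proposition}

\subsection{A piece without gaps}

We use Alexandroff's theorem \cite{HW,Dra} in the following form. A compact set $K\subset\R^n$ has $\dim K\leq d-1$ if $H^m_c(V;\mathbb Z)=0$ for every relatively open $V\subset K$ and every $m\geq d$. By Alexander duality, this condition says that $H_j(U,U\setminus K;\mathbb Z)=0$ for every open $U\subset\R^n$ and every $j\leq7$.

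\begin{lemma}\label{lem:top}
There is $\delta(n)>0$ such that the following holds for $\delta\leq\delta(n)$. Let $K\subset\R^n$ be compact, with $\dim K\geq d$. Suppose that, for all $z\in K$ and $\rho\leq\bar\rho$, the set $K\cap B_\rho(z)$ lies within distance $\delta\rho$ of a $d$-plane $P(z,\rho)$ through $z$.

Then there are $z_0\in K$ and $\rho_0\in(0,\bar\rho]$ such that, for all $z\in K\cap B_{\rho_0}(z_0)$ and $\rho\leq\rho_0$, every point of $P(z,\rho)\cap B_{\rho/2}(z)$ is within distance $\delta\rho$ of $K$.
\end{lemma}

\begin{proof}
The \emph{meridian} of $(z,\rho)$ is the $6$-sphere of centre $z$ and radius $\rho/10$ normal to $P(z,\rho)$. Call $(z,\rho)$ \emph{essential} if its meridian does not bound in $B_\rho(z)\setminus K$.

Suppose $(z,\rho)$ is essential. Then $K$ meets every normal disc of radius $\rho/10$ centred on $P(z,\rho)\cap B_{\rho/2}(z)$. This is the desired conclusion at $(z,\rho)$. Next let $z'\in K\cap B_{\rho/4}(z)$ and $\rho/16\leq\rho'\leq\rho/4$. By that conclusion, $P(z',\rho')$ makes an angle $O(\delta)$ with $P(z,\rho)$. The two meridians are therefore homologous, up to sign, in $B_\rho(z)\setminus K$, and $(z',\rho')$ is essential. Iterating with centre $z'$ covers every $\rho'\leq\rho/4$. It thus suffices to find one essential pair.

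Assume there is none. Let $Z$ be an affine chain of dimension at most $7$ in an open set $U$, with $\partial Z$ disjoint from $K$. Subdivide it into simplices of diameter less than $\rho$, where $\rho$ is much smaller than $\bar\rho$, $\dist(\partial Z,K)$ and $\dist(Z,\partial U)$. By induction on dimension, we define a chain map $\Psi$ from the faces of these simplices to Lipschitz chains in $U\setminus K$. For an $m$-simplex $\sigma$, the chain $\Psi\sigma$ will lie within $a_m\rho$ of $\sigma$. For $m\leq6$ it will also have distance at least $c_m\rho$ from $K$. The constants $a_m$ and $c_m\leq\frac12$ depend only on $m$.

If $\dist(\sigma,K)\geq\rho$, put $\Psi\sigma=\sigma$. Otherwise choose $z\in K$ within $\rho$ of $\sigma$. If $m=0$, let $\Psi\sigma$ be a point at distance $\rho$ from $z$ in a direction normal to $P(z,4\rho)$. If $m\geq1$, put $R=4(a_{m-1}+2)\rho$ and $P=P(z,R)$. The reduced cycle $\Psi\partial\sigma$ has dimension at most $6$, so an arbitrarily small translation makes it disjoint from $P$. Then push it normally away from $P$ into
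\[
Y=\{p\in B_{R/2}(z):\dist(p,P)\geq c_{m-1}\rho/2\}.
\]
For small $\delta$, both this homotopy and $Y$ stay at distance at least $c_{m-1}\rho/3$ from $K$. The set $Y$ deformation retracts to the meridian of $(z,R)$. So the cycle bounds in $Y$ if $m\leq6$, and by assumption it bounds in $B_R(z)\setminus K$ if $m=7$. This defines $\Psi\sigma$.

Convex neighbourhoods of the simplices carry a chain homotopy in $U$ from $\Psi$ to the identity, which is trivial on $\partial Z$. Hence $[Z]=0$ in $H_*(U,U\setminus K)$. Alexandroff's theorem gives $\dim K\leq d-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:seq}
Under the hypothesis of Proposition~\ref{prop:edge}, there are $\varphi\in\cC$, radii $R_i\to\infty$ and a sequence of rational charts with the following properties. Write $b_i$ and $u_i$ for the background and the section in the $i$-th chart. There are compact sets $K_i\subset\Sing u_i$ such that:
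\begin{enumerate}[(i)]
\item $K_i$ converges to the standard axis, and $u_i$ converges to $u_\varphi$;
\item for any $z_i\in K_i\cap B_{R_i}$ and $0<\rho_i\leq R_i$, the rescalings of $(b_i,u_i,K_i)$ at $(z_i,\rho_i)$ converge, along a subsequence, to $b_0$, a cylinder and its axis.
\end{enumerate}
Sets converge locally in the Hausdorff sense. Backgrounds converge smoothly on compact subsets of $\R^n$, and maps do so away from the limiting axis.
\end{lemma}

\begin{proof}
By the countable sum theorem for dimension \cite{HW}, we may work in one compact coordinate ball. For each $i$, countably many closed sets of the form
\[
\{z:\ \vartheta\leq\Theta(z),\ \Theta(z,s)\leq\vartheta+1/i\},\qquad s\leq1/i,
\]
cover $\Sing u$. Hence one of them, with constants $\vartheta_i$ and $s_i$, contains a compact set $K^i\subset\Sing u$ of dimension at least $d$ and diameter at most $1/i$. After passing to a subsequence and changing coordinates linearly, $\vartheta_i\to\vartheta>0$ and $K^i$ converges to a point at which $g=g_0$.

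Rescale at any $z_i\in K^i$ and $\rho_i\leq s_i/i$. By (M1) and (M2), a subsequence converges to a minimising map. Its scaled energy equals $\vartheta$, at every radius, about each point of the limit of the rescaled sets. By (M3) and Li's theorem, that limit set lies in the subspace of invariance of the map, which has dimension at most $d$.

Therefore $K^i$ satisfies the hypothesis of Lemma~\ref{lem:top}, with $\bar\rho=s_i/i$ and with $\delta\to0$ as $i\to\infty$. Take the resulting pair $(z_0,\rho_0)$, rescale at $(z_0,\rho_0/i^2)$, and put $R_i=i$. Every limit set in (ii) now contains arbitrarily large $d$-discs centred at the origin. So it is a $d$-plane, and the limit map is a cylinder with this axis. A subsequence and a rotation give (i). Finally, replace the affine maps and scale factors by sufficiently close rational ones.
\end{proof}

\subsection{Comparison of the blow-ups at different scales}

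The cylinders in Lemma~\ref{lem:seq}(ii) could a priori drift away from $u_\varphi$ over many scales. We show that they do not.

\begin{lemma}\label{lem:drift}
In Lemma~\ref{lem:seq}(ii), if $|z_i|\leq1$ and $\rho_i\leq1$, then the limiting cylinder is $u_\varphi$.
\end{lemma}

\begin{proof}
We often drop the index $i$. Constants are independent of $i$, and $o(\cdot)$ refers to $i\to\infty$. Fix $\eta\in(0,\frac14)$ such that no $\alpha_j$ satisfies $0<|\alpha_j|\leq\eta$ or $0<|\alpha_j+1|\leq\eta$.

Let $\mathsf E(\phi)=\frac12\int_{S^6}|d\phi|^2$, and let $\tau(\phi)$ be the tension field. The {\L}ojasiewicz--Simon inequality \cite{Si1,Si3} provides $\theta\in(0,\frac12]$ such that
\begin{equation}\label{eq:LS}
|\mathsf E(\phi)-\mathsf E(\varphi)|^{1-\theta}\leq C\|\tau(\phi)\|_{L^2}
\end{equation}
for all $\phi:S^6\to S^k$ sufficiently close to $\varphi$ in $C^3$.

\medskip\noindent\underline{Step 1: cells.}
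A \emph{cell} is a pair $\mathsf c=(z,j)$, where $z\in K_i\cap B_{R_i}$, $j\in\mathbb Z$ and $\rho=e^{-j}\leq R_i$. Cells $(z,j)$ and $(z',j')$ are \emph{adjacent} if $|j-j'|\leq1$ and $|z-z'|\leq e^{-\min(j,j')}$. Let $D$ be the resulting graph distance. Put
\[
U_z(p)=(p-z)\cdot\partial u(p),\qquad \Omega(\mathsf c)=\{p:\ |p-z|\leq10\rho,\ \dist(p,K_i)\geq\rho/10\},
\]
and define the \emph{excess}
\[
X(\mathsf c)=\sup\{|U_{z'}(p)|:\ p\in\Omega(\mathsf c),\ z'\in K_i,\ |z'-z|\leq10\rho\}.
\]
By Lemma~\ref{lem:seq}, $\sup_{\mathsf c}X(\mathsf c)\to0$.

For each cell choose $z_1,\dots,z_d\in K_i$ such that the chords $(z_l-z)/\rho$ are orthonormal up to $o(1)$. Let $\Pi(\mathsf c)$ be their span. Since $(z_l-z)\cdot\partial u=U_z-U_{z_l}$,
\begin{equation}\label{eq:chord}
\rho\,|\partial_vu|\leq CX(\mathsf c)|v|\quad\text{on }\Omega(\mathsf c),\qquad v\in\Pi(\mathsf c).
\end{equation}
For adjacent cells, the two regions $\Omega$ contain a common sphere normal to the approximate axis. Hence \eqref{eq:chord} and \eqref{eq:nondeg} give
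\begin{equation}\label{eq:tilt}
\dist(\Pi(\mathsf c),\Pi(\mathsf c'))\leq C\big(X(\mathsf c)+X(\mathsf c')\big).
\end{equation}

Call $\mathsf c$ \emph{$\kappa$-good} if there is a linear map $F$ of $\R^n$, taking the standard axis to $\Pi(\mathsf c)$, such that
\[
|F-\mathrm{Id}|\leq\kappa,\qquad\|u(z+\rho F(\cdot,0))-\varphi\|_{L^2(S^6)}\leq\kappa .
\]
Choose $\delta=\delta_i\to0$ so slowly that:
\begin{itemize}
\item $X\leq\delta$ on all cells;
\item the cells $(z,0)$ with $|z|\leq2$ are $\delta$-good;
\item $\|b_i-b_0\|_{C^m(B_m)}=o(\delta)$ for each $m$.
\end{itemize}
It suffices to show that, for large $i$, every cell with $j\geq0$ and $|z|\leq1+e^{-j/2}$ is $\delta^{\theta/2}$-good.

Suppose this fails along a subsequence, and let $t_*\geq1$ be the least $j$ at which it fails. Call a cell \emph{inner} if $0\leq j\leq t_*$ and $|z|\leq1+e^{-j/2}$, and \emph{outer} otherwise. If $(z,j)$ is inner, then $(z,\max(j-1,0))$ is $\delta^{\theta/2}$-good. So the rescalings at any sequence of inner cells converge to $u_\varphi$.

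Let $\hat X$ equal $X$ on inner cells and $\delta$ on outer cells. Define the envelope
\[
\tX(\mathsf c)=\sup_{\mathsf c'}e^{-\eta D(\mathsf c,\mathsf c')}\hat X(\mathsf c').
\]
Then $X\leq\tX\leq\delta$ and $\tX(\mathsf c')\leq e^{\eta D(\mathsf c,\mathsf c')}\tX(\mathsf c)$. Since $(z,-1)$ is outer, inner cells satisfy
\begin{equation}\label{eq:lower}
\tX(z,j)\geq\delta e^{-\eta(j+1)}.
\end{equation}

\medskip\noindent\underline{Step 2: linearisation.}
Take any sequence of inner cells $\mathsf c_i$, rescale at them, and put $\epsilon_i=\tX(\mathsf c_i)$. By \eqref{eq:lower}, the rescaled connection and the derivatives of the rescaled metric are $o(\epsilon_i)$ in $C^\infty_{\rm loc}$. Differentiating the equation, we see that the fields $\partial_vu/\epsilon_i$ and $U_{z'}/\epsilon_i$ solve linear elliptic equations which converge to $\cJ W=0$. Whenever these fields are locally bounded on $\{r>0\}$, a subsequence therefore converges smoothly to a Jacobi field.

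Let $v_i\in\Pi(\mathsf c_i)$ be unit vectors. For large $i$, a given point $p$ with $r>0$ lies in $\Omega(\mathsf c')$ for a cell $\mathsf c'$ of scale comparable to $r$, with
\[
D(\mathsf c_i,\mathsf c')\leq C+2\log(1+|p|)-\log r.
\]
Sum \eqref{eq:tilt} along a shortest path, where the bounds form a geometric series, and then use \eqref{eq:chord}. This gives
\[
|\partial_{v_i}u(p)|\leq C\epsilon_i\,r^{-1-\eta}(1+|p|)^{2\eta}.
\]
By Lemma~\ref{lem:liouville}(i) and the choice of $\eta$, any limit $V$ of $\partial_{v_i}u/\epsilon_i$ is independent of $y$ and homogeneous of degree $-1$.

Now let $z'_i$ be a bounded sequence in the rescaled sets $K_i$. The cells centred at $z'_i$ give
\[
|U_{z'_i}|\leq C\epsilon_i\max(r,1/r)^\eta
\]
on the slice through $z'_i$ normal to the standard axis. Moreover,
\[
\partial_{v_i}U_{z_i'}=\partial_{v_i}u+(p-z'_i)\cdot\partial(\partial_{v_i}u)=o(\epsilon_i)
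\]
locally on $\{r>0\}$, by the homogeneity of $V$. Hence $U_{z'_i}/\epsilon_i$ is locally bounded, and its limits are Jacobi fields independent of $y$. Separation of variables and the choice of $\eta$ show that these limits are homogeneous of degree $0$.

For two such sequences, $U_{z'_i}-U_{z''_i}=(z''_i-z'_i)\cdot\partial u$. Split $z''_i-z'_i$ into its components along and normal to $\Pi(\mathsf c_i)$. The normal component is $O(\epsilon_i)$, by \eqref{eq:nondeg}. So any limit of $(U_{z'_i}-U_{z''_i})/\epsilon_i$ is homogeneous of degree $-1$. It is also homogeneous of degree $0$, and therefore vanishes.

Thus, along a subsequence, all the fields $U_{z'_i}/\epsilon_i$ converge to the same element $U(\omega)$ of $\ker J$. Since the planes $\Pi$ are spanned by chords, every $V$ is zero.

The sequence of inner cells was arbitrary. The following estimates therefore hold uniformly for inner $\mathsf c=(z,j)$ and for $\mathsf c'$ adjacent to $\mathsf c$, with $\tX=\tX(\mathsf c)$:
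\begin{gather}
\rho|\partial_vu|+\rho^2|\partial\partial_vu|+|(p-z)\cdot\partial U_z|=o(\tX)\quad\text{on }\Omega(\mathsf c),\ \text{for unit }v\in\Pi(\mathsf c),\label{eq:small}\\
\dist(\Pi(\mathsf c),\Pi(\mathsf c'))+|X(\mathsf c)-X(\mathsf c')|=o(\tX).\label{eq:slow}
\end{gather}
For the last term, note that $X(\mathsf c_i)/\epsilon_i$ and $X(\mathsf c'_i)/\epsilon_i$ both tend to $\sup|U|$. Since $\ker J$ is finite-dimensional, we also obtain
\begin{equation}\label{eq:slice}
X(\mathsf c)\leq C\|U_z(z+\rho'F(\cdot,0))\|_{L^2(S^6)}+o(\tX)
\end{equation}
whenever $\rho/e\leq\rho'\leq\rho$ and $F=\mathrm{Id}+o(1)$.

\medskip\noindent\underline{Step 3: the envelope.}
We claim that inner cells satisfy
\begin{equation}\label{eq:env}
\tX(\mathsf c)\leq e^{\eta/2}\max\big\{X(\mathsf c),\ \delta e^{-\eta D(\mathsf c,\,\text{outer cells})}\big\}.
\end{equation}
Choose $\mathsf c'$ with $e^{-\eta D(\mathsf c,\mathsf c')}\hat X(\mathsf c')\geq e^{-\eta/2}\tX(\mathsf c)$. If $\mathsf c'$ is outer or equals $\mathsf c$, the claim follows. Otherwise $\tX(\mathsf c')\leq e^{\eta/2}X(\mathsf c')$. By \eqref{eq:slow}, a neighbour $\mathsf c''$ of $\mathsf c'$ which is closer to $\mathsf c$ then has $\hat X(\mathsf c'')\geq(1-o(1))X(\mathsf c')$. This gives $\tX(\mathsf c)\geq(1-o(1))e^{\eta/2}\tX(\mathsf c)$, which is absurd.

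Fix $z$ such that $(z,t_*)$ is inner and not $\delta^{\theta/2}$-good, and let $0\leq j\leq t_*$. A path of length $m$ from $(z,j)$ changes the level by at most $m$, and moves the centre by at most $2e^{m-j}$. If $4m+4\leq\min(j,t_*-j)$, then
\[
e^{-t_*/2}+2e^{m-j}\leq e^{-(j+m)/2},
\]
so the path ends at an inner cell. Therefore \eqref{eq:env} gives
\begin{equation}\label{eq:env2}
\tX(z,j)\leq C\big(X(z,j)+\ell(j)\big),\qquad \ell(t):=\delta\big(e^{-\eta t/4}+e^{-\eta(t_*-t)/4}\big).
\end{equation}

\medskip\noindent\underline{Step 4: the flow of links.}
Write $\tX(t)=\tX(z,\lfloor t\rfloor)$. By \eqref{eq:slow}, there is a Lipschitz path of linear isometries
\[
F(t):(\R^n,g_0)\to(\R^n,g_i(z)),\qquad 0\leq t\leq t_*,
\]
such that $F(j)$ takes the standard axis to $\Pi(z,j)$, $|F(0)-\mathrm{Id}|\leq C\delta$ and $|\dot F|=o(\tX)$. To construct it, join consecutive planes by geodesics, and use a fixed smooth local section of the orthogonal group over the Grassmannian. Then also $F=\mathrm{Id}+o(1)$. The maps
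\[
\phi_t(\omega)=u\big(z+e^{-t}F(t)(\omega,0)\big)
\]
converge to $\varphi$ in $C^3$, uniformly in $t$, and $\dot\phi=-U_z+o(\tX)$.

Use the linear coordinates given by $F(t)$ and centred at $z$. At scale $e^{-t}$ the background differs from $b_0$ by $o(\tX)$, by \eqref{eq:lower}. We have
\[
r^2\Delta=(r\partial_r)^2+5r\partial_r+\Delta_{S^6}+r^2\Delta_y,
\]
and by \eqref{eq:small} the first and last terms contribute $o(\tX)$. The equation for $u$ therefore becomes $\tau(\phi_t)=5\dot\phi+o(\tX)$. Let $\|\cdot\|$ be the norm of $L^2(S^6)$. Together with \eqref{eq:slice} and \eqref{eq:env2}, we obtain for almost every $t$
\begin{equation}\label{eq:flow}
\tX\leq C(\|\dot\phi\|+\ell),\qquad\|\tau(\phi_t)-5\dot\phi\|\leq o(1)(\|\dot\phi\|+\ell).
\end{equation}

Define
\[
H(t)=\mathsf E(\phi_t)-\mathsf E(\varphi)+\frac{8\delta^2}{\eta}\big(e^{-\eta t/2}-e^{-\eta(t_*-t)/2}\big).
\]
The last term is $O(\ell^2)$, and its derivative is at most $-2\ell^2$. For large $i$, \eqref{eq:flow} and \eqref{eq:LS} give
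\[
\dot H\leq-4\|\dot\phi\|^2-\ell^2,\qquad |H|^{1-\theta}\leq C(\|\dot\phi\|+\ell)\leq C\delta .
\]
So $H$ is strictly decreasing, and $-\frac{d}{dt}\big(\operatorname{sgn}(H)|H|^\theta\big)\geq c(\|\dot\phi\|+\ell)$ wherever $H\neq0$. Integrating,
\[
\int_0^{t_*}\big(\|\dot\phi\|+|\dot F|\big)\,dt\leq C\int_0^{t_*}\big(\|\dot\phi\|+\ell\big)\,dt\leq C\delta^\theta .
\]
Since $\|\phi_0-\varphi\|\leq C\delta$, the cell $(z,t_*)$ is $C\delta^\theta$-good. For large $i$ this contradicts its choice.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:edge}}

By Lemma~\ref{lem:drift}, the chords of $K_i\cap\bar B_1$ become uniformly parallel to the standard axis. So this set is the graph of an $o(1)$-Lipschitz map $\gamma_i$ over a closed set $Y_i\subset\R^d$.

For large $i$, the set $Y_i$ contains $\{|y|\leq3/4\}$. Otherwise take a missing point $y_i$ and a nearest point $y_i'\in Y_i$. Then $\rho_i=|y_i-y'_i|\to0$, by Lemma~\ref{lem:seq}(i). The rescalings of $K_i$ at $((\gamma_i(y_i'),y_i'),\rho_i)$ converge to the whole standard axis. This produces points of $Y_i$ closer to $y_i$, a contradiction.

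Extend $\gamma_i$ to $\R^d$ with the same Lipschitz constant. For $(x,y)\in B_{1/2}$ off the graph, apply Lemma~\ref{lem:drift} with centre $(\gamma_i(y),y)$ and scale $|x-\gamma_i(y)|$. This gives the smoothness and the estimates in Definition~\ref{def:edge}(iii), uniformly for large $i$. Rescaling $B_{1/2}$ to $B_1$ completes the proof.\qed

\section{Generic absence of edges}\label{sec:generic}

Fix $\varphi\in\cC$, the exponent $\beta$ of \eqref{eq:beta}, and the variation $h$ of Lemma~\ref{lem:force}. Unless stated otherwise, edges are modelled on $\varphi$ and have $\varepsilon\leq1/100$.

\subsection{The difference of two edges}

Let $(b,u,\gamma)$ and $(b',u',\gamma')$ be two edges, and let $\varrho=|x-\gamma(y)|$. Away from both graphs put
\[
w=\varrho^\beta|u'-u|.
\]
We measure the difference of the backgrounds by
\[
[b'-b]=\sup_{B_1}\varrho^\beta\Big(|g'-g|+\varrho|\partial(g'-g)|+\varrho|A'-A|+\varrho^2|\partial(A'-A)|\Big).
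\]
These two quantities transform in the same way under rescaling.

\begin{lemma}\label{lem:pair}
There are $L\geq1$ and $\varepsilon_1>0$ such that any two $\varepsilon_1$-edges satisfy
\[
w(p)\leq\frac12\sup_{B_{L\varrho(p)}(p)}w+L\,[b'-b]
\]
for all $p\in B_{1/2}$ off the graphs with $L\varrho(p)\leq\frac14$.
\end{lemma}

\begin{proof}
Take counterexamples with $L_i\to\infty$ and $\varepsilon_i\to0$, at points $p_i=(x_i,y_i)$. Rescale at $((\gamma_i(y_i),y_i),\varrho(p_i))$, and put $m_i=|u_i'-u_i|(p_i)\in(0,2]$. Then $u_i\to u_\varphi$ in $C^2_{\rm loc}(\{r>0\})$. On balls exhausting $\R^n$ we have
\[
|u'_i-u_i|\leq2m_i\varrho^{-\beta},\qquad[b'_i-b_i]\leq m_i/L_i.
\]

Let $a_i\in\R^7$ be the rescaled value of $\gamma'_i(y_i)-\gamma_i(y_i)$. We claim that $a_i\to0$. If $|a_i|\to\infty$ along a subsequence, then $u'_i$ subconverges to a constant within $4r^{-\beta}$ of $u_\varphi$. This is impossible, since $\varphi$ is non-constant. If $a_i\to a$ along a subsequence, then
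\[
|u_\varphi(x-a,y)-u_\varphi(x,y)|\leq4r^{-\beta}.
\]
Multiply by $r$ and let $r\to\infty$. As $\beta>1$, we get $\partial_au_\varphi=0$, and so $a=0$ by \eqref{eq:nondeg}.

Thus $u'_i\to u_\varphi$ in $C^2_{\rm loc}(\{r>0\})$ as well. Subtracting the two equations, we find that $(u'_i-u_i)/m_i$ solves a linear elliptic system. Its coefficients converge to those of the linearisation of $\cE(b_0,\cdot)$ at $u_\varphi$, and its right-hand side tends to zero locally uniformly. By interior estimates, a subsequence converges in $C^1_{\rm loc}$ to a solution $W$. It is tangent to the sphere, because $u'_i-u_i\perp u'_i+u_i$.

So $W$ is a Jacobi field with $|W|\leq2r^{-\beta}$, and $|W|=1$ at some point. This contradicts Lemma~\ref{lem:liouville}(i) and \eqref{eq:beta}.
\end{proof}

For $q\in\R^n$ and $\lambda>0$, let $h_{q,\lambda}$ be the variation whose rescaling at $(q,\lambda)$ is $h$. Thus $h_{q,\lambda}=h((\cdot-q)/\lambda)$ for metrics, with an additional factor $\lambda^{-1}$ for connections.

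\begin{lemma}\label{lem:obstr}
Given $C_1$, for all sufficiently large $\Lambda$ there are no two $\Lambda^{-1}$-edges, ball $B_{\Lambda\lambda}(q)\subset B_1$ and number $s$ with $0<|s|\leq\Lambda^{-1}$ such that:
\begin{enumerate}[(i)]
\item $q$ is within $3\lambda/\Lambda$ of both graphs;
\item on $B_{\Lambda\lambda}(q)$, the second parameter equals the first plus $s\,h_{q,\lambda}$;
\item on $B_{\Lambda\lambda}(q)$, we have $w\leq C_1\lambda^\beta|s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise let $\Lambda\to\infty$ and rescale at $(q,\lambda)$. Both graphs converge to the standard axis, and both sections converge to $u_\varphi$. As in the preceding proof, $(u'-u)/s$ subconverges to a tangent field $W$. It now satisfies $\cJ W+\cP h=0$ and $|W|\leq C_1r^{-\beta}$, contrary to Lemma~\ref{lem:force}.
\end{proof}

\subsection{The counting argument}

\begin{proposition}\label{prop:meagre}
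There is $\varepsilon=\varepsilon(\varphi)>0$ with the following property. For each rational chart, the set $\mathcal F$ of parameters which admit an $\varepsilon$-edge modelled on $\varphi$ in that chart is closed and has empty interior.
\end{proposition}

\begin{proof}
Closedness follows from Definition~\ref{def:edge}, the Arzel\`a--Ascoli theorem and elliptic regularity.

The argument below produces a constant $C_1$ which depends only on $\varphi$, $\beta$ and $h$. Choose $\Lambda$ as in Lemma~\ref{lem:obstr} for this $C_1$, with $\operatorname{supp}h\subset B_\Lambda$. Put $\varepsilon=\min(\varepsilon_1,\Lambda^{-1},1/100)$. Suppose that $\mathcal F$ has an interior point. For a large integer $N$, set
\[
\lambda=N^{-1},\qquad\lambda_1=N^{-1/(4n)},\qquad a=\exp\big(-N^{1/(8n)}\big),\qquad Q=\frac{\lambda}{n\Lambda}\mathbb Z^n\cap B_{1/2}.
\]
Let $m$ be a large integer, independent of $N$. For each $\sigma\in\{1,\dots,m\}^Q$, add to the interior point the perturbation
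\[
a\sum_{q\in Q}\sigma_q\,h_{q,\lambda}.
\]
These perturbations tend to zero in $C^\infty$ as $N\to\infty$, uniformly in $\sigma$. So for large $N$ each perturbed parameter admits an $\varepsilon$-edge. Choose one, and denote it by $(b_\sigma,u_\sigma,\gamma_\sigma)$.

\medskip\noindent\underline{Step 1: two edges with the same record.}
We assign to $\sigma$ a \emph{record} with three entries.

First, partition the admissible maps $\gamma$, restricted to the unit ball of $\R^d$, into classes of uniform diameter at most $\lambda/\Lambda$. By the entropy bound for Lipschitz functions \cite{KT}, at most $\exp(C(\Lambda)N^d)$ classes are needed. The first entry is the class of $\gamma_\sigma$.

Second, fix for each class a $2\Lambda\lambda$-separated set $Q'\subset Q\cap B_{1/8}$ of at least $c(\Lambda)N^d$ points, all within $3\lambda/\Lambda$ of the graph of every member of the class. The second entry is the restriction of $\sigma$ to $Q\setminus Q'$.

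Third, fix a $c_1\lambda_1$-dense subset of $B_1$ with $O(\lambda_1^{-n})=O(N^{1/4})$ points, where $c_1$ is a small constant. The third entry lists the values of $u_\sigma$ at these points, rounded to precision $a^2$. At points of the graph we use the value $0$. This entry has $\exp(o(N))$ possible values.

The number of records is at most
\[
\exp\big(C(\Lambda)N^d+o(N)\big)\,m^{|Q|-c(\Lambda)N^d}.
\]
For $m$ large this is less than $m^{|Q|}$. Hence two elements $\sigma\neq\sigma'$ have the same record.

The corresponding parameters differ by $a\sum_{q\in Q'}(\sigma'_q-\sigma_q)h_{q,\lambda}$. Let $s$ be a coefficient of largest modulus in this sum, and let $q$ be its centre. Then $a\leq|s|\leq ma$. The summands have disjoint supports, on which $\varrho\leq C\lambda$. Therefore
\begin{equation}\label{eq:bb}
[b_{\sigma'}-b_\sigma]\leq C\lambda^\beta|s|,
\end{equation}
where $C$ is independent of $\Lambda$, $m$ and $N$.

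\medskip\noindent\underline{Step 2: estimate of their difference.}
Let $p\in B_{1/2}$. If $\varrho(p)\leq\lambda_1$, we use Lemma~\ref{lem:pair}.

Suppose $\varrho(p)>\lambda_1$. On $B_{\lambda_1/2}(p)$ we have $\varrho\geq\varrho(p)/3\gg\lambda$. So on this ball the two backgrounds agree and both sections are smooth. Their difference solves a homogeneous linear elliptic system, whose coefficients are uniformly bounded at scale $\lambda_1$. At a sample point within $c_1\lambda_1$ of $p$, the difference is at most $a^2$. If $c_1$ is small, the interior gradient estimate gives
\[
w(p)\leq\frac12\sup_{B_{\lambda_1/2}(p)}w+a^2 .
\]

Combining the two cases, for $t\leq\frac12$ we have
\[
\sup_{B_t}w\leq\frac12\sup_{B_{t+L\lambda_1}}w+L\,[b_{\sigma'}-b_\sigma]+a^2 .
\]
Start at $t=\frac14$ and iterate $\lfloor1/(4L\lambda_1)\rfloor$ times. Since $w\leq C$ on $B_1$, \eqref{eq:bb} yields
\[
\sup_{B_{1/4}}w\leq C\exp\big(-cN^{1/(4n)}\big)+2CL\lambda^\beta|s|+2a^2 .
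\]
The first and last terms are $o(\lambda^\beta a)$. So for large $N$ we have $w\leq C_1\lambda^\beta|s|$ on $B_{1/4}$, with $C_1=2CL+1$.

The two edges, the ball $B_{\Lambda\lambda}(q)$ and the number $s$ now satisfy all the conditions of Lemma~\ref{lem:obstr}. This is a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{A} and~\ref{B}}

By compactness, $\cC$ is covered by finitely many $C^0$-balls, with centres $\varphi_l\in\cC$ and radii $\varepsilon(\varphi_l)/2$. An $\varepsilon(\varphi_l)/2$-edge modelled on a link in the $l$-th ball is an $\varepsilon(\varphi_l)$-edge modelled on $\varphi_l$.

Suppose a parameter admits a locally minimising section, on some open set, with $\dim\Sing u\geq d$. By Proposition~\ref{prop:edge}, it lies in the set $\mathcal F$ of Proposition~\ref{prop:meagre} for some $\varphi_l$ and some rational chart. These sets are closed and nowhere dense, and there are countably many of them. Hence, for a residual set of parameters,
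\[
\dim\Sing u\leq d-1=n-8 .
\]
For $n=8$ this says that $\Sing u$ is totally disconnected. This proves Theorem~\ref{A} and the upper bounds in Theorem~\ref{B}.

For the last assertion of Theorem~\ref{B}, note that the Euler class vanishes on $M\setminus\Sing u$. It therefore comes from a non-zero element of
\[
H^8(M,M\setminus\Sing u)\cong H^{\rm BM}_{n-8}(\Sing u).
\]
The Borel--Moore homology of a compact metric space vanishes above its dimension. So $\dim\Sing u\geq n-8$.\qed

\section{Persistent singularities and the harmonic flow}\label{sec:flow}

In this section we normalise the energy so that $E([\psi])=\int|\nabla\psi|^2$.

\subsection{Proof of Theorem~\ref{C}(i)}

Equip $S^7$ with the squashed Einstein metric. Up to sign it has exactly one unit real Killing spinor $\psi_0$ \cite{FKMS}. By the Lichnerowicz formula and the equality case of Friedrich's inequality \cite{Fri}, the lowest eigenvalue $\mu$ of $\nabla^*\nabla$ on real spinors is simple, with eigenspinor $\psi_0$.

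Regard $\psi_0$ as a positive spinor on the product $[0,L]\times S^7$. Capping both ends by discs gives $S^8$, on which $S^+$ has Euler number $\pm1$. So $\psi_0$ fails to extend without zeros over at least one of the two caps. The union of that cap and the cylinder is an oriented ball. Insert it in place of a ball in $M$, and extend the product metric to a metric $g_L$ which is independent of $L$ outside the cylinder.

Outside the cylinder, extend $\psi_0$ to a section with finitely many non-degenerate zeros, and normalise it. This gives a $W^{1,2}$ structure of energy $\mu L\vol(S^7)+C_2$, where $C_2$ is independent of $L$.

Consider any $W^{1,2}$ structure whose energy exceeds this value by at most $1$. Lift it on the inserted ball, and on the cylinder write it as $\psi=f(t)\psi_0+\psi^\perp$, where $\psi^\perp$ is $L^2$-orthogonal to $\psi_0$ on each slice. The spectral gap gives
\[
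\int_0^L\Big(\|\partial_t\psi\|^2_{L^2(S^7)}+\|\psi^\perp\|^2_{W^{1,2}(S^7)}\Big)dt\leq C .
\]
On some segment of length $2$, the same integral is at most $C/L$. Since $|\psi|=1$, on that segment $\psi$ is within $CL^{-1/2}$ of $\psi_0$ or of $-\psi_0$ in $W^{1,2}$.

Fix $L$ large, and then let $g$ lie in a small neighbourhood of $g_L$. After the usual identification of the spinor bundles, the preceding paragraph applies to every minimiser for $g$. By the small energy regularity theorem \cite{SU}, the minimiser is smooth near the middle slice $\Sigma$ of the segment, and uniformly close there to $\pm\psi_0$. Hence:
\begin{equation}\label{eq:noext}
\text{its restriction to $\Sigma$ has no continuous extension over the ball bounded by $\Sigma$.}
\end{equation}
In particular, every minimiser is singular.\qed

\subsection{Proof of Theorem~\ref{C}(ii)}

We first show that smooth structures are dense in $W^{1,2}$, following the argument of Bethuel--Zheng \cite{BZ}. A $W^{1,2}$ structure lifts to a unit section $\psi$ of $S^+$ twisted by a real line bundle. Passing to a double cover shows that the twist does not change the Euler number, which is zero because $M$ admits a $\Sp$-structure. So this bundle has a smooth unit section. Perturbing it gives a bounded finite-dimensional family of smooth unit sections $\psi_a$ such that, for random $a$, the distribution of $\psi_a(z)$ in each fibre has uniformly bounded density.

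In each fibre, stretch the cap of radius $\delta$ about $\psi_a$ over its complement, and fix the complement pointwise. This map is $C/\delta$-Lipschitz. Composing $\psi$ with it changes $\psi$ by a term whose squared $W^{1,2}$ norm is at most
\[
C\delta^{-2}\int_{\{|\psi-\psi_a|\leq\delta\}}(1+|\nabla\psi|^2).
\]
The mean of this quantity over $a$ is $O(\delta^5)$. The new section omits a neighbourhood of $\psi_a$, so it can be smoothed after stereographic projection. This proves density, and hence the first assertion of (ii).

Now let $\Phi_j$ be a smooth minimising sequence. Suppose that, along a subsequence, the harmonic flows $\Phi_j(t)$ exist on a fixed interval $[0,t_0]$. A further subsequence of $\Phi_j$ converges weakly to a minimiser $\Phi_\infty$. The convergence is strong in $W^{1,2}$, because the energies converge. Let $\Sigma$ be the slice in \eqref{eq:noext} for $\Phi_\infty$.

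We use the $\varepsilon$-regularity theorem \cite[Theorem 5.5]{DLS}. Given $g$ and an energy bound, it provides $\varepsilon_0>0$ with the following property for all small $\rho$. If $\mathsf H$ is the heat kernel and
\[
\rho^2\int_M|T_{\Phi(0)}|^2\,\mathsf H(z,\cdot,\rho^2)\vol_g<\varepsilon_0,
\]
then $|T_{\Phi(\rho^2)}|\leq C$ on a ball about $z$. The radius of the ball and $C$ depend on $\rho$, but not on the solution.

Since $\Phi_\infty$ is smooth near $\Sigma$, we can fix $\rho$ with $\rho^2<t_0$ such that this integral for $\Phi_\infty$ is less than $\varepsilon_0/2$ at every $z\in\Sigma$. By strong convergence, the hypothesis holds for $\Phi_j$ when $j$ is large. So the structures $\Phi_j(\rho^2)$ are uniformly Lipschitz near $\Sigma$. On the other hand, the energy identity of the gradient flow gives
\[
\|\Phi_j(\rho^2)-\Phi_j\|_{L^2}^2\leq C\rho^2\big(E(\Phi_j)-E(\Phi_\infty)\big)\longrightarrow0 .
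\]
Thus $\Phi_j(\rho^2)\to\Phi_\infty$ uniformly on $\Sigma$. As $\Phi_j(\rho^2)$ is smooth on all of $M$, this contradicts \eqref{eq:noext}.\qed

\begin{remark}\label{rem:open}
It is natural to expect that a minimising $\Sp$-structure for a generic metric has only finitely many singular points. Theorem~\ref{A} does not exclude a Cantor set. The obstacle is Lemma~\ref{lem:pair}, which needs both sections to be close to a cylinder at all scales, and this fails in the gaps of such a set. A classification of the minimising tangent maps $\R^7\to S^7$ and $\R^8\to S^7$ would be a natural first step. The generic size of the singular set of the flow itself also remains open.
\end{remark}

\end{document}
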